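\documentclass[10pt,onecolumn]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ds}[1]{\langle #1\rangle}

\begin{document}

\title{Exact size law for the periodic windows of a chaotic parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements on Chua's circuit suggest that shrimp-shaped periodic windows shrink as $e^{-\beta P}$ with their period $P$, where $\beta$ is of the order of the Lyapunov exponent $\lambda$ of the surrounding chaos. This work turns that observation into an identity for one-dimensional return maps with quadratic folds. We prove that windows of every large period accumulate on almost every mixing, transversal Collet--Eckmann point of a space of $d$ parameters. The nearest window of period $P$ has width $\exp[-2\lambda P/d+o(P)]$ in every direction. Thus $\beta=\lambda$ for shrimps in a plane, and $\beta=2\lambda$ for windows on a line. On the exponential scale, no window of any period at a comparable distance is larger. We also determine the shape of these windows, find the exponent at exceptional points, and show that they survive noise and transverse dynamics of strength $\sigma$ up to periods close to $\beta^{-1}\ln(1/\sigma)$.
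\end{abstract}

\maketitle

\section{Introduction}

The parameter spaces of several chaotic circuits have by now been charted in the laboratory \cite{Maran,Stoop,Sousa}. Their chaotic regions contain the periodic windows that Gallas named shrimps \cite{Gallas}, and the rate at which these shrink decides which periods an experiment can see. Maranh\~ao et al.\ \cite{Maran} pointed out that the decrease is exponential. With digital potentiometers of 1024 steps, de Sousa et al.\ \cite{Sousa} followed a cascade of Chua's circuit from period 3 to period 17 and fitted $\Delta R\propto e^{-\beta P}$. They found $\beta=0.3\pm0.04$ in the experiment and $0.39\pm0.09$ in simulations, of the same order as the nearby Lyapunov exponent, about $0.2$.

It is not evident that an exact relation lies behind this agreement. The size of a window is set by a few special orbits, those of the folds of the return map, whereas $\lambda$ describes typical orbits. Moreover, the two quantities are measured at different parameters, and $\lambda$ is discontinuous in the parameter. Power laws have also been proposed for period-adding sequences \cite{Medeiros}, so one must say which windows the law concerns.

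Earlier works approached the question in several ways. Yorke et al.\ \cite{Yorke} related the width of a window to the inverse square of the expansion along its cycle. Hunt and Ott \cite{HuntOtt} studied the resulting distribution of windows, and Refs.~\cite{Milnor,Barreto,Hunt} extended the rescaling to several parameters, where a composition of parabolas gives the canonical shrimp. We use this rescaling. Gonchenko, Li and Turaev \cite{GLT} proved that shrimps appear near a pair of homoclinic tangencies, and Refs.~\cite{Gaspard,Medrano,Barrio} describe their arrangement near saddle-focus loops. These homoclinic results concern parameter sets of measure zero. For maps with one fold, Thunberg \cite{Thunberg} showed that superstable cycles accumulate on a positive measure set of chaotic parameters. Avila and Moreira \cite{AM1,AM2} related phase and parameter scales for such maps and proved that the critical orbit is almost surely typical. We know of no earlier proof of a size--period law for shrimps at typical chaotic parameters.

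The novelty of this work is such a law, with its exact exponent:
\begin{equation}
\text{distance}=e^{-\beta P/2+o(P)},\qquad \text{width}=e^{-\beta P+o(P)},\qquad \beta=\frac{2\lambda}{d}. \label{law}
\end{equation}
It holds for the window of period $P$ nearest to a typical chaotic point, with $\lambda$ the exponent of the attractor at that point. We first prove a deterministic version, in which $\lambda$ is replaced by the harmonic mean of the exponents of the critical orbits. We then show that these exponents almost surely equal $\lambda$.

We work with one-dimensional return maps, the usual description of a strongly dissipative circuit. Away from the folds we require only a H\"older continuous derivative, to leave room for the weak singularities caused by a piecewise linear diode. The work is analytical and reports no measurements or simulations.

\section{Model and Analytical Aspects}

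Let $f_b$ map a compact interval $I$ into its interior, with $b$ in a ball of $\mathbb R^d$. We assume that $f_b(x)$ is $C^{1+\alpha}$ in $(x,b)$ and that $f_b'$ vanishes exactly at $m\ge d$ interior points $c_1,\dots,c_m$, the folds. Near the folds the family is smooth and $f_b''\neq0$. The coordinate is chosen so that they do not move with $b$.

Let $\ds x$ be the smaller of $1$ and the distance from $x$ to the folds, and let $U_\delta=\{x:\ds x<\delta\}$. The letter $K$ denotes large constants, which may change from line to line, and $O(s^+)$ denotes a quantity bounded by a fixed positive power of $s$. Working locally in $b$, we have
\begin{equation}
\frac{\ds x}{K}\le|f_b'(x)|\le K\ds x,\qquad
\left|\ln\frac{f'_{b'}(y)}{f'_b(x)}\right|\le K\left(\frac{|y-x|}{\ds x}+|b'-b|\right)^{\alpha}\quad\text{if } |y-x|\le\frac{\ds x}2. \label{dist}
\end{equation}

For a parameter $a$ and a fold $c_i$, put $q_i=f_a''(c_i)/2$ and
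\begin{equation}
x^i_n=f_a^n(c_i),\qquad D^i_n=\prod_{j=1}^{n-1}f_a'(x^i_j),\qquad
\tau_i=\sum_{j\ge1}\frac{\nabla_bf_a(x^i_{j-1})}{D^i_j}.
\end{equation}
The index $i$ is dropped when one fold is considered. The vector $\tau_i=\lim\nabla_bx_n^i/D_n^i$ is the usual transversality vector \cite{Tsujii}. We call $a$ \emph{chaotic} if three conditions hold.

\begin{itemize}
\item[(H1)] (Collet--Eckmann condition.) There is $\kappa>0$ such that $|D_n^i|\ge e^{\kappa n}/K$ for all $i$ and $n$.
\item[(H2)] There is $K_0$ such that, for every $\delta>0$, each $x\in I$ has an iterate $n\ge0$ for which either $|(f_a^n)'(x)|>2$, or $f_a^n(x)\in U_\delta$ and $|(f_a^n)'(x)|>1/K_0$.
\item[(H3)] (Mixing.) There is a closed interval $I_0$, with all the folds in its interior, such that every interval $J$ satisfies $f_a^n(J)\supset I_0$ for all large $n$.
\end{itemize}
For a $C^3$ map whose cycles are all repelling, (H2) follows from (H1). Indeed, orbits that avoid $U_\delta$ expand exponentially, and for arbitrarily small $\delta$ the derivative at the first entry into $U_\delta$ has a lower bound independent of $\delta$ (Sec.~2 of Ref.~\cite{BLS}).

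By compactness, (H2) has a uniform version. For each $\delta$ there are $n_0$ and $L_0>0$ such that, whenever $|J|\le L_0$, one of the two alternatives holds on all of $J\times B(a,L_0)$ with a single $n\le n_0$. Likewise, the time in (H3) is uniform over intervals of a given length.

A chaotic parameter is \emph{Lyapunov regular} if all the limits $\chi_i=\lim n^{-1}\ln|D_n^i|$ exist. In that case $\ds{x_n^i}=e^{o(n)}$, because $\ds{x_n}$ is comparable to $|D_{n+1}/D_n|$.

A \emph{window} is a connected component of the open set of parameters for which each of $c_1,\dots,c_d$ converges to a linearly attracting cycle. A \emph{centre of period $P$} is a parameter for which $c_1,\dots,c_d$ lie on one cycle of minimal period $P$. For $d=2$, a centre is a crossing of the two superstable curves of a shrimp, and its window is the body of that shrimp. The \emph{inner radius} of the window is the radius of the largest ball about the centre that it contains.

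Our first tool is the binding argument of Benedicks and Carleson \cite{BC}, in a form close to that of Ref.~\cite{BLS}. Assume (H1). For $0<\gamma\le1/2$ and small $s$, let $p=p(s,\gamma)$ be the first $n\ge1$ with $|D_n|/\ds{x_n}>s^{\gamma-1}$. This ratio lies between $e^{\kappa n}/K$ and $K^n$. Also $|D_p|\ds{x_p}\ge|D_{p+1}|/K$. Hence, with $K$ independent of $\gamma$,
\begin{equation}
K^{-1}\ln(1/s)\le p\le K\ln(1/s),\qquad D_p^2\ge s^{\gamma-1}e^{\kappa p}/K. \label{p}
\end{equation}
We can therefore fix a small $\gamma_0$ such that, for small $s$,
\begin{equation}
|D_{p(s,\gamma_0)}|\ge s^{-1/2-\gamma_0}. \label{half}
\end{equation}
At a Lyapunov regular parameter we have, for every $\gamma$,
\begin{equation}
p_i(s,\gamma)=[1-\gamma+o(1)]\,\frac{\ln(1/s)}{\chi_i},\qquad |D^i_{p_i}|=s^{-1+\gamma+o(1)}. \label{reg}
\end{equation}

\begin{lemma}\label{bind}
Let $y_0=c+u$ and $y_{j+1}=f_b(y_j)+e_j$, where $u^2$, $|b-a|$ and all $|e_j|$ are at most $s$. For small $s$ and $1\le j\le p=p(s,\gamma)$,
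\[
|y_j-x_j|\le Ks|D_j|,\qquad \prod_{k=1}^{j-1}f_b'(y_k)=D_j[1+O(s^+)].
\]
In particular, $|y_j-x_j|\le Ks^\gamma\ds{x_j}$ for $1\le j<p$. If all $e_j=0$, then
\[
\partial_uy_p=2qu\,D_p[1+O(s^+)],\qquad \nabla_by_p=D_p[\tau+O(s^+)].
\]
The estimates are uniform over parameters $a$ that share the constants of {\rm(H1)}.
\end{lemma}

\begin{proof}
We have $y_1-x_1=O(s)$ and $y_{k+1}-x_{k+1}=f_b'(\xi_k)(y_k-x_k)+O(s)$, with $\xi_k$ between $x_k$ and $y_k$. Suppose the first estimate holds for $k<j$. By Eq.~(\ref{dist}), both $f_b'(\xi_k)$ and $f_b'(y_k)$ equal $f_a'(x_k)\exp O(s^{\gamma\alpha})$. There are at most $K\ln(1/s)$ factors, so the products agree up to $1+O(s^+)$. Solving the recursion gives $|y_j-x_j|\le Ks|D_j|\sum_k|D_k|^{-1}$. For small $s$ this constant does not depend on the inductive one, and the sum converges, so the induction closes.

The derivative formulas follow from the chain rule. For the second, $\nabla_bf$ is H\"older and the tail of the series for $\tau$ is $O(e^{-\kappa p})=O(s^+)$.
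\end{proof}

By Eq.~(\ref{half}), an orbit that passes at a small distance $|u|$ from a fold more than recovers its loss of derivative:
\begin{equation}
|(f_a^{p})'(c+u)|\ge|u|^{-\gamma_0},\qquad p=p(u^2,\gamma_0). \label{gain}
\end{equation}

\begin{lemma}\label{expand}
If $a$ is chaotic, there is $\kappa_1>0$ such that $|(f_a^n)'(x)|\ge K^{-1}e^{\kappa_1n}\min_{0\le j<n}\ds{f_a^jx}$ for all $x$ and $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that the minimum is positive. Fix a small $\delta$ with $\delta^{-\gamma_0/2}\ge2K_0$, and cut the orbit into pieces using (H2). A piece of the first kind has length at most $n_0$ and derivative above $2$. A piece of the second kind reaches a point $c+u\in U_\delta$ and then continues for $p(u^2,\gamma_0)$ steps. Its length is at most $n_0+K\ln(1/|u|)$, and its derivative is at least $2|u|^{-\gamma_0/2}$. Thus complete pieces expand at a uniform exponential rate.

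If the last piece is unfinished, its part of length at most $n_0$ contributes at least $1/K$, since the omitted factors are bounded above. The following $j$ steps, if there are any, contribute at least $|u||D_j|/K\ge|u|e^{\kappa j}/K$.
\end{proof}

In particular, every cycle of $f_a$ is repelling. Also, every ergodic measure that integrates $\ln\ds x$ has Lyapunov exponent at least $\kappa_1$.

The next lemma shows that short intervals grow even if the parameter varies along them. It is what allows us to bound windows of arbitrary period. Call $\theta\in(1/2,1)$ a \emph{binding exponent} if, for some $\gamma$, every fold satisfies $|D_{p(s,\gamma)}|\ge s^{-\theta}$ for small $s$. By Eq.~(\ref{half}), $1/2+\gamma_0$ is always one. By Eq.~(\ref{reg}), every $\theta\in(1/2,1)$ is one at a Lyapunov regular parameter.

\begin{lemma}\label{grow}
Let $a$ be chaotic, let $\theta$ be a binding exponent, and let $0<\eta<1$. There is $L_*>0$ with the following property. Let $(y(t),b(t))$ be a continuous path along which $y(t)$ sweeps an interval of length at least $L$, where $L\le L_*$. Suppose that $|b(t)-a|\le r$ and $|b(t)-b(t')|\le\rho$, with
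\[
r^\theta\le L^{1+\eta},\qquad \rho\le L^{2+\eta}.
\]
Then $f_{b(t)}^n(y(t))$ sweeps a length of at least $L_*$ for some $n\le K\ln(1/L)$.
\end{lemma}

\begin{proof}
We choose $\delta$ small and then $L_*\le L_0$ much smaller. We may take $L$ to be the exact swept length, and we apply the uniform version of (H2). Under the first alternative, the new length is at least $2L-K\rho\ge3L/2$.

Under the second, the new swept interval lies in $U_\delta$ and has length $L'\ge L/(2K_0)$. It contains two points $c+u$ and $c+u'$ on the same side of a fold, with $|u|\ge L'/2$ and $|u'|=|u|-L'/4$. Apply Lemma~\ref{bind} with $s=u^2+r$. After $p$ more steps, the two orbits are separated by at least
\[
|D_p|\left(|u|L'/K-K\rho\right)\ge |u|s^{-\theta}L/K,
\]
where $K$ is independent of $\delta$. If $u^2\ge r$, then $|u|s^{-\theta}\ge s^{1/2-\theta}/2$. If $u^2<r$, then $|u|s^{-\theta}\ge Lr^{-\theta}/K\ge s^{-\eta/4}/K$. Since $s\le\delta^2+L_*$ is small, in both cases the length is multiplied by at least $s^{-\zeta}\ge2$, for a fixed $\zeta>0$.

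In every case the time spent is at most $K$ times the logarithm of the gain. The hypotheses persist when $L$ increases, so we can repeat the step until the length reaches $L_*$.
\end{proof}

Taking $r=\rho=0$ and using (H3), we obtain a constant $K_1$ such that
\begin{equation}
f_a^n(J)\supset I_0\quad\text{for all } n\ge K_1\ln(1/|J|),\quad\text{if } |J|\le1/2. \label{cover}
\end{equation}

Now choose a periodic point in the interior of $I_0$, which exists by (H3). It is repelling, so it continues to a repelling periodic point $\hat z(b)$ for $b$ near $a$.

\begin{lemma}\label{cross}
Let $a$ be Lyapunov regular, and fix $0<\varepsilon<1$ and $K'>1$. For small $r$, put $\rho=r^{2-\varepsilon}$. Every path in $B(a,2r)$ of diameter at most $K'\rho$, along which $\tau_i\cdot b$ changes by at least $\rho/K'$, meets the closed set
\[
Z_i=\{b:\ f_b^n(c_i)=\hat z(b)\text{ for some } n\le K\ln(1/r)\}.
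\]
\end{lemma}

\begin{proof}
Take $\eta$ much smaller than $\varepsilon$. By Lemma~\ref{bind} and Eq.~(\ref{reg}), the iterate of $c_i$ of order $p_i(2r,\eta)$ sweeps a length of at least $L=r^{1-\varepsilon+2\eta}$ along the path. We have $(2r)^{1-\eta}\le L^{1+\eta}$ and $K'\rho\le L^{2+\eta}$. By Lemma~\ref{grow} with $\theta=1-\eta$, a later iterate sweeps a length $L_*$.

By (H3), a bounded iterate of $f_a$ sends two of the swept points to the endpoints of $I_0$. For small $r$, their images at their own parameters lie on opposite sides of $\hat z(b)$. The intermediate value theorem gives a point of $Z_i$ on the path.
\end{proof}

The last tool controls short orbits that end near a fold.

\begin{lemma}\label{tail}
Let $a$ be Lyapunov regular. Take $\eta$ small, and then $s$ small. Suppose that $\ell\le\eta\ln(1/s)$ and $\ds{f_a^\ell z}\le s^{1/2}$. Then, with $K$ independent of $\eta$,
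\[
\ds{f_a^jz}\ge s^{K\eta}\quad(0\le j<\ell),\qquad s^{K\eta}\le|(f_a^\ell)'(z)|\le s^{-K\eta}.
\]
Suppose next that we move $z$ by at most $s^{1/2}$, move $a$ by at most $s$, and add errors of at most $s$. Then the orbit moves by at most $s^{1/3}$, and the product of its slopes changes by a factor $1+O(s^+)$. Also $|\nabla_bf_b^\ell|\le s^{-K\eta}$.
\end{lemma}

\begin{proof}
In $\ell$ steps, displacements are amplified by at most $s^{-K_2\eta}$, for some constant $K_2$. This gives the upper bounds. If $f_a^jz$ were within $s^{(K_2+1)\eta}$ of a fold $c_i$, we would have $\ds{x^i_{\ell-j}}\le s^\eta+s^{1/2}$. But regularity gives $\ds{x_n^i}\ge e^{-n/2}/K\ge s^{\eta/2}/K$ for $1\le n\le\ell$, a contradiction. The lower bound on the derivative now follows from Lemma~\ref{expand}, and the comparison of slopes from Eq.~(\ref{dist}).
\end{proof}

\section{Results and discussion}

We begin with the deterministic form of the law.

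\begin{theorem}\label{size}
Let $a$ be a Lyapunov regular chaotic parameter at which $\tau_1,\dots,\tau_d$ are linearly independent, and put
\begin{equation}
\beta=\frac{2}{1/\chi_1+\dots+1/\chi_d}. \label{beta}
\end{equation}
\begin{itemize}
\item[(i)] There are centres of every large period $P$. Their least distance to $a$ is $e^{-\beta P/2+o(P)}$.
\item[(ii)] Let $b_P$ be any centres of period $P$ with $|b_P-a|=e^{-\beta P/2+o(P)}$. The inner radius and the diameter of their windows are both $e^{-\beta P+o(P)}$. In affine coordinates $X$ near the folds and $(A_1,\dots,A_d)$ near $b_P$, the passage from $c_i$ to the next fold of the cycle converges to $X\mapsto X^2+A_i$. The convergence is $C^1$ in $X$, uniform on bounded sets, and exponentially fast in $P$.
\item[(iii)] For $0<\varepsilon<1$ and small $r$, every window that meets $B(a,r)$ has diameter at most $r^{2-\varepsilon}$, whatever its period. Suppose also that $m=d$ and that every attracting cycle attracts a fold. Then every ball of radius $r^{2-\varepsilon}$ in $B(a,r)$ contains a parameter with no attracting cycle.
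\end{itemize}
\end{theorem}

Part (iii) shows that, on the exponential scale, the windows of part (ii) are the largest at their distance from $a$. They are the ones that dominate successive magnifications of the parameter space. Its last sentence shows that the legs of the shrimps cannot form a thicker periodic region.

\begin{proof}
We start with (iii). If a window meeting $B(a,r)$ has a larger diameter, it contains a path from some $b_0\in B(a,r)$ to a point $b_1$ at distance $r^{2-\varepsilon}/2$ from $b_0$. Stop the path at the first such point. By independence, $|\tau_i\cdot(b_1-b_0)|\ge r^{2-\varepsilon}/K$ for some $i\le d$. By Lemma~\ref{cross}, $c_i$ lands on a repelling cycle somewhere on the path, which is impossible in a window.

A ball of radius $r^{2-\varepsilon}$ contains a cube of comparable side in the coordinates $\tau_i\cdot b$. By Lemma~\ref{cross}, no component of the complement of $Z_i$ in this cube meets both of its $i$th faces. Let $\varphi_i$ be the distance to $Z_i$, taken with a minus sign on the components that meet the lower face. It is continuous, nonpositive on that face and nonnegative on the opposite one. By the Poincar\'e--Miranda theorem, the $\varphi_i$ have a common zero. There all the folds land on a repelling cycle, so no attracting cycle exists.

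For (i), write $T=\sum_{i\le d}1/\chi_i=2/\beta$. Consider a centre within a small distance $s$ of $a$, and let $n_i$ be the time from $c_i$ to the next of $c_1,\dots,c_d$ on its cycle. By Lemma~\ref{bind}, this orbit meets no fold at the times $1\le j<p_i(s,\eta)$. Hence, for every small $\eta$,
\begin{equation}
n_i\ge p_i(s,\eta),\qquad P=\sum_in_i\ge[1-\eta+o(1)]\,T\ln(1/s). \label{lower}
\end{equation}
This proves the lower bound on the distance.

To construct a centre, fix a small $\eta$ and define $s$ by $P=[(1-\eta)T+3dK_1\eta]\ln(1/s)$. Put $N_i=p_i(s,\eta)$. Choose integers $\ell_i=[3K_1\eta+o(1)]\ln(1/s)$ with $\sum_i(N_i+\ell_i)=P$. By Eq.~(\ref{cover}), there are points $z_i$ such that
\[
|z_i-x^i_{N_i}|\le s^{2\eta},\qquad f_a^{\ell_i}(z_i)=c_{i+1},
\]
with indices taken modulo $d$. By Lemma~\ref{tail}, for $|b-a|\le s$ each $z_i$ has a continuous continuation with $f_b^{\ell_i}(z_i(b))=c_{i+1}$ and $|z_i(b)-z_i|\le s^{1-K\eta}$.

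Divide the equations $f_b^{N_i}(c_i)=z_i(b)$ by $D^i_{N_i}$. By Lemma~\ref{bind} and Eq.~(\ref{reg}), they take the form
\[
\tau_i\cdot(b-a)=R_i(b),\qquad |R_i|\le s\,O(s^+)+s^{1+\eta+o(1)}=o(s),
\]
with $R_i$ continuous on $|b-a|\le s$. Brouwer's theorem gives a solution in this ball. By Lemmas~\ref{bind} and~\ref{tail}, its cycle meets no fold between $c_i$ and $c_{i+1}$, so the minimal period is $P$. Since $s=e^{-[1+O(\eta)]P/T}$ and $\eta$ is arbitrary, (i) follows.

For (ii), put $s=2|b_P-a|$ and number the folds in their order along the cycle. Now $P=[T+o(1)]\ln(1/s)$, so Eq.~(\ref{lower}) forces $n_i=[1+o(1)]\ln(1/s)/\chi_i$ for each $i$. For a fixed small $\eta$ we therefore have $n_i=p_i(s,\eta)+\ell_i$, with $0\le\ell_i\le K\eta\ln(1/s)$. Consider
\[
F_i(u,b)=f_b^{n_i}(c_i+u)-c_{i+1},\qquad u^2\le s^{3/2},\quad|b-b_P|\le s^{3/2}.
\]
Lemma~\ref{bind} governs the first $p_i$ steps, and shows that the iterate of order $p_i$ varies by less than $s^{1/2}$ on this domain. Let $z$ be its value at $(0,b_P)$. Then $f_a^{\ell_i}(z)$ is within $s^{1-K\eta}$ of $c_{i+1}$, so Lemma~\ref{tail} governs the remaining steps. With $M_i=(f_{b_P}^{n_i-1})'(f_{b_P}(c_i))$, we obtain $|M_i|=s^{-1+O(\eta)}$ and
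\begin{equation}
F_i(0,b_P)=0,\qquad \partial_uF_i=2q_iM_iu\,[1+O(s^+)],\qquad \nabla_bF_i=M_i[\tau_i+O(s^+)]. \label{F}
\end{equation}
Since $M_i$ does not depend on $\eta$, in fact $|M_i|=s^{-1+o(1)}$.

Define scales $\omega_i$ by $\omega_{i+1}=q_iM_i\omega_i^2$. These equations fix the signs and give an invertible linear system for the $\ln|\omega_i|$. Its solution satisfies $|\omega_i|=s^{1+o(1)}$. Set
\[
X=\frac u{\omega_i},\qquad A_i=\frac{\tau_i\cdot(b-b_P)}{q_i\omega_i^2}.
\]
Bounded values of $X$ and of the $A_i$ lie in the domain above. The ratios $|\omega_j/\omega_i|=s^{o(1)}$ are absorbed by the errors $O(s^+)$. Thus Eq.~(\ref{F}) gives
\begin{equation}
F_i/\omega_{i+1}=X^2+A_i+O(s^+), \label{normal}
\end{equation}
and the same error bound holds for the derivative in $X$.

If all $|A_i|\le1/8$, each of these maps is a contraction of $|X|\le1/4$ into itself. Then $c_1,\dots,c_d$ all converge to one attracting cycle. This box of parameters contains a ball of radius $s^{2+o(1)}$ about $b_P$. By (iii), the diameter of the window is at most $s^{2+o(1)}$. Finally, $s^{2+o(1)}=e^{-\beta P+o(P)}$.
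\end{proof}

It remains to connect the $\chi_i$ with the exponent that an experiment measures.

\begin{theorem}\label{typical}
Lebesgue almost every chaotic parameter $a$ with $\tau_1,\dots,\tau_m\ne0$ is Lyapunov regular, with $\chi_1=\dots=\chi_m=\lambda(a)$. Here $\lambda(a)$ is the Lyapunov exponent of almost every initial condition in $I_0$. Consequently, Eq.~(\ref{law}) holds at almost every such parameter where $\tau_1,\dots,\tau_d$ are independent.
\end{theorem}

For analytic families with one fold, the equality $\chi=\lambda$ is due to Avila and Moreira \cite{AM2}. We need it for several folds and low smoothness. Our proof carries to parameter space the idea of recognising a physical measure by its entropy (see Ref.~\cite{Keller}), using Barron's coding argument \cite{Barron}.

We use two published facts about an ergodic measure of a piecewise monotone $C^{1+\alpha}$ map, with entropy $h$ and exponent $\chi>0$. First, $h\le\chi$ \cite{Ruelle}. Second, $h=\chi$ if and only if the measure is absolutely continuous, and then its density has a positive lower bound on some interval \cite{Ledrappier,Dobbs}.

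\begin{proof}
Fix a fold $c$, a coordinate direction $e$, and a line parallel to $e$. Let $E$ be the set of parameters on this line that satisfy (H1) and $|\tau\cdot e|\ge1/K$, with fixed constants. All the sets involved are Borel. By Fubini's theorem and countable unions, it suffices to treat the orbit of $c$ for almost every chaotic $a\in E$. By (H1) and Eq.~(\ref{dist}),
\begin{equation}
\sum_{j=1}^n\ln(1/\ds{x_j})\le Kn. \label{moment}
\end{equation}

\emph{Coding.} Given a small $\varepsilon$, cover $I$ minus the folds by relatively open intervals $V_1,V_2,\dots$ of geometrically decreasing sizes. We arrange that $|V_k|\le\varepsilon\ds x$ and $k\le K_\varepsilon[1+\ln(1/\ds x)]$ for $x\in V_k$.

Take $\delta$ small in terms of $\varepsilon$, and go through the times $j\ge1$ in order. If $j$ is not yet bound and $x_j=c'+u\in U_\delta$, with $c'$ a fold, declare $j,\dots,j+p-1$ a \emph{bound stretch}. Here $p=p(u^2,\gamma_0)$ is computed for $c'$. All other times are \emph{free}. This division does not depend on $\varepsilon$. Every stretch has length at least $p_\delta$, where $p_\delta\to\infty$ as $\delta\to0$.

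A word $w_1\dots w_n$ is \emph{admissible} for $a$ if $x_j\in V_{w_j}$ at the free times and at the first time of each stretch, and $w_j=0$ at the other times. Let $S_n$ be the sum of $\ln|f_a'(x_j)|$ over the free $j\le n$. Let $Q_n$ be the total length of the stretches begun by time $n$.

Suppose that $w$ is admissible for $a,b\in E$, with $|b-a|\le\varepsilon$. We claim that, for large $n$,
\begin{equation}
|b-a|\le K\exp(-S_n-\kappa_2Q_n+K\varepsilon^\alpha n), \label{cyl}
\end{equation}
where $K$ and $\kappa_2>0$ are independent of $\varepsilon$ and $\delta$.

We first show by induction that $\Delta_j=|f_b^j(c)-x_j|\le\varepsilon\ds{x_j}$ for $j\le n$. This is immediate when $w_j\neq0$. If it holds before time $j$, the mean value recursion of Lemma~\ref{bind} has slopes $f_a'(x_k)\exp O(\varepsilon^\alpha)$. By (H1), the corresponding perturbed partial sum of the series for $\tau\cdot e$ is bounded away from zero, provided that $\varepsilon$ is small and $j$ is at least a fixed $j_0$. Hence $\Delta_j\ge|b-a||D_j|e^{-K\varepsilon^\alpha j}/K$. When $w_j\ne0$, this gives, after enlarging $j_0$,
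\begin{equation}
|b-a|\le\frac{K\ds{x_j}\,e^{K\varepsilon^\alpha j}}{|D_j|}\le\frac{K\ds{x_j}^2e^{K\varepsilon^\alpha j}}{|D_{j+1}|}\le\ds{x_j}^2. \label{pin}
\end{equation}
For small $\delta$, stretches begin only after $j_0$, by Eq.~(\ref{moment}). At the start of a stretch we thus have $|b-a|\le u^2$, and both orbits are within $2|u|$ of $c'$. Lemma~\ref{bind}, whose proof is unaffected by this factor $2$, keeps both within relative distance $K|u|^{2\gamma_0}$ of the orbit of $c'$ until the stretch ends. For small $\delta$ this completes the induction.

Now apply the first inequality of Eq.~(\ref{pin}) at the last $j\le n$ with $w_j\ne0$. By Eqs.~(\ref{p}) and~(\ref{gain}), each earlier stretch contributes at least $\kappa_2$ times its length to $\ln|D_j|$. If $j$ starts a stretch, then $\ln(1/\ds{x_j})$ is at least $\kappa_2$ times the length of that stretch. Otherwise $j=n$. This proves Eq.~(\ref{cyl}).

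\emph{Counting.} Divide the line into segments of length $\varepsilon$. In one segment, let $E_w$ be the set of parameters of $E$ for which $w$ is admissible. Let $\Pi_n$ be any weights of total mass at most one on the words of length $n$. The sets $E_w$ with $|E_w|<\Pi_n(w)/n^2$ have total measure at most $n^{-2}$. By the Borel--Cantelli lemma and Eq.~(\ref{cyl}), almost every $a\in E$ satisfies
\begin{equation}
S_n+\kappa_2Q_n\le-\ln\Pi_n(w)+K\varepsilon^\alpha n+O(\ln n) \label{code}
\end{equation}
for all large $n$ and all words $w$ admissible for $a$.

We use the following weights. Let $\pi_0(k)\propto(k+1)^{-2}$ be a probability on the letters. On blocks of $\ell$ letters, let $\pi$ be the average of three probabilities: the product $\pi_0^{\otimes\ell}$, the point mass at $0\dots0$, and a finitely supported probability $\pi_1$ with rational values. Cut a word into consecutive blocks, weight the blocks by $\pi$ and the leftover letters by $\pi_0$, and average over the $\ell$ positions of the cuts. This defines $\Pi_n$. The letters of an admissible word are at most $K_\varepsilon n$, so Jensen's inequality gives
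\begin{equation}
-\ln\Pi_n(w)\le-\frac1\ell\sum_{j=1}^{n-\ell+1}\ln\pi(w_j\dots w_{j+\ell-1})+O(\ln n). \label{blocks}
\end{equation}
With $\varepsilon$ and $\delta$ rational, there are countably many choices of $(\varepsilon,\delta,\ell,\pi_1)$. Fix a chaotic $a$ that satisfies Eq.~(\ref{code}) for all of them.

\emph{Passing to the limit.} Any sequence $n\to\infty$ has a subsequence along which the empirical measures of $x_1,\dots,x_n$ converge to an invariant probability $\mu$. By Eq.~(\ref{moment}), $\mu$ integrates $\ln\ds x$. By a diagonal argument we may also assume, for each $\delta$, that the part due to the free times converges to a measure $\nu_\delta\le\mu$, and that $Q_n/n\to\bar Q_\delta\le K$. Then $S_n/n\to\int\ln|f_a'|\,d\nu_\delta$.

Along a sequence $\delta\to0$, let $\nu_\delta\to\nu$ and $\bar Q_\delta\to\bar Q$. There are at most $n/p_\delta+1$ stretches, so $\nu$ is invariant. The mass of $\mu-\nu$ is at most $\bar Q$. Since $\nu_\delta\le\mu$, we have $\int\varphi\,d\nu_\delta\to\int\varphi\,d\nu$ for every $\varphi\in L^1(\mu)$.

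Choose $k(x)$ with $x\in V_{k(x)}$, locally constant outside a $\mu$-null set, and use the letters $k(x_j)$ at the nonzero positions of the word. Put $g(x)=-\ln\pi(k(x),\dots,k(f_a^{\ell-1}x))$. This function is continuous $\mu$-almost everywhere. The cost $-\ln\pi$ of the block at time $j$ is at most $K\ell+2\sum_{l<\ell}\ln[1+k(x_{j+l})]$. By Eq.~(\ref{moment}), the time averages of $k(x_j)$ are bounded, so these costs are uniformly integrable.

Three kinds of blocks occur in Eq.~(\ref{blocks}). In the limit, the entirely free blocks cost at most $\int g\,d\nu_\delta$ per unit time, and the blocks $0\dots0$ at most $\ln3$. Every other block contains an end of a stretch. Such blocks have frequency at most $2\ell/p_\delta$, so their cost vanishes as $\delta\to0$. Therefore
\[
\int\ln|f_a'|\,d\nu+\kappa_2\bar Q\le\frac1\ell\left(\int g\,d\nu+\ln3\right)+K\varepsilon^\alpha .
\]
The left side does not depend on $\pi_1$, $\ell$ or $\varepsilon$. Let $\pi_1$ approach the block distribution of the normalised $\nu$, then let $\ell\to\infty$, and then $\varepsilon\to0$. We obtain
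\begin{equation}
\int\ln|f_a'|\,d\nu+\kappa_2\bar Q\le h(\nu), \label{entropy}
\end{equation}
where $h(\nu)$ is the mass of $\nu$ times the entropy of its normalisation, and $h(0)=0$.

\emph{Identifying the limit.} By Lemma~\ref{expand}, almost every ergodic component of $\nu$ has $\chi>0$, and hence $h\le\chi$. Equation~(\ref{entropy}) then forces $\bar Q=0$, so $\nu=\mu$. It also forces $h=\chi$ for almost every component.

The points typical for such a component fill almost all of some interval. By (H3), and because $f_a$ sends null sets to null sets, they fill almost all of $I_0$. Hence all these components coincide, whatever the fold and the subsequence. Their common exponent is $\lambda(a)$.

Upper semicontinuity of $\ln|f_a'|$ now gives $\limsup n^{-1}\ln|D_{n+1}|\le\lambda(a)$. In the other direction, complete stretches contribute positively to $\ln|D_{n+1}|$, and an unfinished one contributes at least $\ln(|u|/K)\ge-Kp$. So $\ln|D_{n+1}|\ge S_n-KQ_n$. Letting $n\to\infty$ and then $\delta\to0$ gives a lower limit of at least $\lambda(a)$ along the subsequence. The original sequence was arbitrary, so the limit exists and equals $\lambda(a)$.
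\end{proof}

At a typical point of a parameter plane, Theorem~\ref{size} can also be applied to any line through that point that is not orthogonal to $\tau_1$. The same attractor thus gives $\beta=\lambda$ for the shrimps around it, and $\beta=2\lambda$ for the windows met when a single parameter is varied.

An explicit example shows that the hypotheses hold on a set of positive area, and that ``almost every'' cannot be dropped. Take $f_b(x)=b_1(x^3-3x)+b_2$ on $[-2,2]$, with folds $\pm1$. Put $v=2b_1$ and $y_*=(3-1/b_1)^{1/2}$. The equation $2b_1^2(4b_1^2-3)=y_*$ has a root in $(0.95,1)$, as one sees by comparing its two sides at the endpoints. At $a_*=(b_1,0)$ the critical orbits are
\[
\pm1\mapsto\mp v\mapsto\mp y_*\mapsto\pm y_*\mapsto\cdots .
\]
The slopes at $\pm v$ and $\pm y_*$ are positive, and the latter is $6b_1-3>2.7$. So (H1) holds. A nonrepelling real cycle of a polynomial attracts a critical point, so all cycles are repelling and (H2) holds. The transversality vectors are $(\pm t_1,t_2)$. Here $t_2=\sum1/D_j>0$, and $b_1t_1=\sum x_j/D_j<0$ is $-v$ plus an alternating geometric series with negative first term. Thus the vectors are independent.

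The points $\pm1,\pm y_*,\pm v$ form a Markov partition of $[-v,v]$. Its matrix is primitive, with leading eigenvalue $(1+\sqrt{17})/2<2.6$. The map has no wandering intervals \cite{MS}, so (H3) holds. Its absolutely continuous invariant measure \cite{BLS} has exponent equal to its entropy, which is at most the topological entropy. Hence at $a_*$ we have $\lambda<\ln2.6$, whereas Eq.~(\ref{beta}) gives $\beta>\ln2.7$.

Now take any line through $a_*$ that is orthogonal to neither transversality vector. The map at $a_*$ has negative Schwarzian derivative and nonrecurrent critical orbits. By the theorem of Wang and Young \cite{WY}, (H1) holds with fixed constants on a subset of this line that has positive length in every neighbourhood of $a_*$. At these parameters (H2) holds as before. Close to $a_*$, the $\tau_i$ remain independent, because their series converge uniformly.

To check (H3) there, note that Lemma~\ref{grow} with $r=\rho=0$ uses only the constants of (H1), and (H2) for one value of $\delta$, which is an open condition. So $L_*$ can be chosen uniformly. By continuity from $a_*$, there is $n_1$ such that every interval of length $L_*$ covers a fixed interval slightly smaller than $[-v,v]$ at all times from $n_1$ to $2n_1$. By iteration it does so at all later times. Integrating over the lines, we conclude that $\beta=\lambda$ on a set of positive area in the plane of cubic maps.

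A real circuit has noise, and its return map is only approximately one-dimensional. The windows tolerate both effects up to their own size.

\begin{corollary}
In the setting of Theorem~\ref{size}(ii), fix $\varepsilon>0$, let $P$ be large, and let $\sigma\le e^{-(\beta+\varepsilon)P}$. Let $b$ lie in the box $|A_i|\le1/8$. Then every map
\[
(x,y)\mapsto(f_b(x),0)+G(x,y),\qquad y\in\mathbb R^k,\quad \|G\|_{C^1}\le\sigma,
\]
has an attracting cycle of period $P$. If $G$ changes at each iterate, the orbit of $(c_1,0)$ still returns within $e^{-\beta P/2+o(P)}$ of that point every $P$ iterates. In contrast, a shift of $b$ by $e^{-(\beta-\varepsilon)P}$ in any direction leaves the window.
\end{corollary}

\begin{proof}
The $x$ coordinates form an orbit with errors $|e_j|\le\sigma$, so Lemmas~\ref{bind} and~\ref{tail} apply to each passage between folds. Along a passage, the slopes after the first are at least $s^{K\eta}$ in modulus, and products of consecutive slopes are at most $s^{-1-K\eta}$. The endpoint therefore changes by at most $\sigma s^{-1-K\eta}$. The Jacobian matrix changes by at most
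\[
\prod_j(|f_b'(y_j)|+K\sigma)-\prod_j|f_b'(y_j)|\le\sigma s^{-1-K\eta},
\]
where $y_j$ denotes the successive $x$ coordinates. For small $\eta$, this bound is $o(|\omega_i|)$ for every $i$. After rescaling both $x-c_i$ and $y$ by $\omega_i$, the passage is thus $C^1$ close to $(X,Y)\mapsto(X^2+A_i,0)$, and the contraction argument applies. The last statement is the bound on the diameter.
\end{proof}

Hence a parameter step $\sigma$ resolves these cascades up to the period $P=[1+o(1)]\beta^{-1}\ln(1/\sigma)$, and no further. For the binary potentiometers of Ref.~\cite{Sousa}, one more relay in each of the two resistors gains asymptotically $\ln2/\lambda$ periods, as long as the other perturbations stay below the step.

The exponents fitted in Ref.~\cite{Sousa} lie between $\lambda$ and $2\lambda$, but this is not a test of Eq.~(\ref{law}). Our $\lambda$ is measured per return, whereas theirs is in rescaled time units. Their cascade also heads towards the centre of a spiral, a special point for which we have not established our hypotheses. More generally, we have not verified (H1)--(H3) for the component values of that circuit. At fixed finite dissipation, our conclusions cover only the periods allowed by the Corollary. A direct test would magnify the plane around a randomly chosen chaotic point and record the nearest shrimp of each period.

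\section{Conclusions}

We have proved an exponential size law for the periodic windows of return maps with quadratic folds, valid for all large periods, and have determined its exponent. At almost every transversal chaotic point of a space of $d$ parameters, $\beta=2\lambda/d$. For shrimps, the order-of-magnitude agreement seen in Chua's circuit thus becomes the equality $\beta=\lambda$. On the exponential scale, the size of these windows is the square of their distance to the chaotic point, and no window at that distance is larger. At exceptional Lyapunov regular points, $\lambda$ is replaced by the harmonic mean of the critical exponents. The limit $P\to\infty$ at fixed finite dissipation is not settled here.

\end{document}
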